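\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Claim}{Claim}[section]
\newtheorem{Question}{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Pk}{\mathcal P_\kappa}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\dashv$}}{\end{proof}}

\title{Tightly $C^{(2)}$-compact cardinals from a supercompact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagaria and Goldberg proved that under the Ultrapower Axiom the least tightly $C^{(2)}$-compact cardinal is extendible. We show that in $\mathsf{ZFC}$ the two notions differ even in consistency strength: every supercompact cardinal can be made tightly $C^{(2)}$-compact by a forcing of its own size. In our model the least strongly compact, the least supercompact and the least tightly $C^{(2)}$-compact cardinals coincide, which answers a question of Zhang. In a further extension there is a strongly compact cardinal that is not tightly $C^{(1)}$-compact, which answers a question of Usuba.
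\end{abstract}

\section{Introduction}
Strong compactness and supercompactness can be compared in two ways. One may ask whether the same cardinals have these properties, and one may ask whether the two axioms have the same consistency strength. The first comparison led to Magidor's identity crisis \cite{Magidor}: the least strongly compact cardinal can be as small as the least measurable, or as large as the least supercompact. The second is a long-standing open problem. Goldberg \cite{Goldberg} proved that under the Ultrapower Axiom ($\mathsf{UA}$) the least strongly compact cardinal is supercompact, and this is often taken as evidence that the two axioms are equiconsistent.

Bagaria and Goldberg \cite{BG} found further pairs of notions that are related in the same way. Let $C^{(n)}$ be the class of ordinals $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$. The \emph{tightness} of an embedding $j:V\to M$ at $\lambda$ is
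\[
t_j(\lambda)=\min\{|B|^M: B\in M,\ j''\lambda\subseteq B\}.
\]
Strong compactness of $\kappa$ asks for embeddings with $t_j(\lambda)<j(\kappa)$. Tight $C^{(n)}$-compactness asks in addition that $t_j(\lambda)\in (C^{(n)})^M$ when $\lambda\in C^{(n)}$.

\begin{Theorem}[Bagaria, Goldberg \cite{BG}]\label{thm:BG}
Assume $\mathsf{UA}$ and let $n\ge 2$. A cardinal is tightly $C^{(n)}$-compact if and only if it is $C^{(n-1)}$-extendible or a measurable limit of $C^{(n-1)}$-extendible cardinals.
\end{Theorem}

Since $C^{(1)}$-extendibility is just extendibility, tight $C^{(2)}$-compactness stands to extendibility as strong compactness stands to supercompactness. Zhang showed that this pair also has an identity crisis.

\begin{Theorem}[Zhang \cite{Zhang}]\label{thm:Zhang}
Relative to an extendible cardinal with a supercompact cardinal above it, the least tightly $C^{(2)}$-compact cardinal can fail to be $\Sigma_3$-correct. In particular it can fail to be extendible.
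\end{Theorem}

Zhang's tight embeddings are obtained from the extendibility of the cardinal in the ground model, and Theorem \ref{thm:BG} suggests that a hypothesis of this strength is unavoidable. The following two questions are left open in \cite{Zhang}.

\begin{Question}[Zhang]\label{q:Zhang}
Can the least supercompact cardinal be both the least strongly compact cardinal and the least tightly $C^{(2)}$-compact cardinal?
\end{Question}

\begin{Question}[Usuba]\label{q:Usuba}
Can a strongly compact cardinal fail to be tightly $C^{(1)}$-compact?
\end{Question}

Our main result is that no extendible cardinal is needed.

\begin{Theorem}\label{thm:main}
Let $\kappa$ be supercompact. There is a forcing $\mathbb P\subseteq V_\kappa$ which forces the following.
\begin{enumerate}[(1)]
\item $\kappa$ is supercompact, and no smaller cardinal is strongly compact.
\item Let $\lambda>\kappa$ be a cardinal which is not the successor of a singular cardinal of cofinality less than $\kappa$. Then there is an elementary embedding $j$ with critical point $\kappa$ such that $t_j(\lambda)\in j(C)$ for every club $C\subseteq\kappa$.
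\item $\kappa$ is tightly $C^{(2)}$-compact.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:strength}
Let $T$ be the theory $\mathsf{ZFC}+{}$``there is a tightly $C^{(2)}$-compact cardinal''.
\begin{enumerate}[(1)]
\item If a supercompact cardinal is consistent, then so is a tightly $C^{(2)}$-compact cardinal with no inaccessible cardinal above it.
\item Each of the theories $\mathsf{ZFC}+{}$``there is an extendible cardinal'' and $T+\mathsf{UA}$ proves $\mathrm{Con}(T)$.
\end{enumerate}
\end{Corollary}

So the strength of $T$ lies between that of a strongly compact cardinal and that of a supercompact cardinal. The analogue of the equiconsistency problem for the second pair of notions has a negative answer, although $\mathsf{UA}$ identifies these notions just as it identifies the first pair. Theorem \ref{thm:main} also answers Question \ref{q:Zhang} positively. Since the least strongly compact cardinal is never $\Sigma_3$-correct, it reduces the hypothesis of Theorem \ref{thm:Zhang} to one supercompact cardinal.

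The same forcing leads to a positive answer to Question \ref{q:Usuba}.

\begin{Theorem}\label{thm:usuba}
If $\kappa$ is supercompact, then in some set-generic extension $\kappa$ is strongly compact and $\Sigma_2$-correct, but not tightly $C^{(1)}$-compact.
\end{Theorem}

We briefly describe the method. A $\lambda$-supercompactness embedding has $t_j(\lambda)=\lambda$, and making $\lambda$ correct in the target model is what requires extendibility. We move the tightness instead. We construct fine measures on $\Pk(\lambda)$ whose ultrapower factors through $\lambda$ many intermediate ultrapowers $j_\beta$, and we show that then $t_j(\lambda)=\sup_{\beta<\lambda}j_\beta(\kappa)$. This ordinal belongs to the image of every club in $\kappa$.

Several ingredients come from earlier work. The forcing $\mathbb P$ is the Laver preparation \cite{Laver} for Prikry-type forcings, of the kind used by Gitik and Shelah \cite{GS}, and it rests on Gitik's Easton support iteration \cite{Gitik86,GitikHB}. Defining measures by asking what a direct extension forces goes back to Magidor \cite{Magidor}. Our inductive use of tree forcings is modelled on \cite{Gitik86}, and the formula for $t_j(\lambda)$ was suggested by the diagonal Prikry forcing of Gitik and Sharon \cite{GSharon}. The closest earlier constructions of measures that we know are Gitik's infinite Rudin--Frol\'{\i}k sequences \cite{Gitik20} and the gluing of measures by Hayut and Poveda \cite{HP}. Both concern measures on $\kappa$ itself.

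Section 2 introduces the systems of measures that we use and computes their tightness. Section 3 defines $\mathbb P$. Theorems \ref{thm:main} and \ref{thm:usuba} are proved in Sections 4 and 5. Section 6 explains what remains open for $n\ge3$.

\medskip
\noindent\textbf{Notation.} We write $q\le p$ when $q$ is stronger than $p$. A preorder is \emph{$\kappa$-closed} if decreasing sequences of length less than $\kappa$ have lower bounds. Ultrafilters may be principal. Elementary embeddings have transitive targets. They are definable from parameters in their domain, unless they are said to exist in a generic extension. Recall that $C^{(1)}$ is the class of fixed points of the $\beth$-function, and that supercompact cardinals belong to $C^{(2)}$. General background is in \cite{Kanamori}.

\section{Fubini systems give tight embeddings}
This section uses no forcing. We isolate a combinatorial principle which gives control over $t_j(\lambda)$. Throughout, $\kappa$ is inaccessible.

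\begin{Definition}[Bagaria, Goldberg \cite{BG}]
Let $n\ge1$ and $\lambda\in C^{(n)}$. Then $\kappa$ is \emph{tightly $\lambda$-$C^{(n)}$-compact} if some $j:V\to M$ with critical point $\kappa$ satisfies $t_j(\lambda)\in(C^{(n)})^M\cap j(\kappa)$. It is \emph{tightly $C^{(n)}$-compact} if this holds for all $\lambda\in C^{(n)}$.
\end{Definition}

\begin{Definition}
A \emph{Fubini system of length $\theta$ at $\kappa$} is a family
\[
\langle U^{\alpha,\beta}_s:\alpha\le\beta<\theta,\ s\in\Pk(\alpha)\rangle
\]
with the following properties.
\begin{enumerate}[(F1)]
\item $U^{\alpha,\beta}_s$ is a $\kappa$-complete ultrafilter on $\Pk(\beta)$.
\item $U^{\alpha,\beta}_s$ contains $\{t:t\cap\alpha=s\}$, and it contains $\{t:\xi\in t\}$ for each $\xi\in[\alpha,\beta)$.
\item If $\alpha\le\beta\le\gamma<\theta$ and $A\subseteq\Pk(\gamma)$, then
\[
A\in U^{\alpha,\gamma}_s\iff\{t\in\Pk(\beta):A\in U^{\beta,\gamma}_t\}\in U^{\alpha,\beta}_s.
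\]
\end{enumerate}
\end{Definition}

By (F2), $U^{\alpha,\alpha}_s$ is the principal ultrafilter at $s$, and $U^{0,\beta}_\emptyset$ is a fine measure on $\Pk(\beta)$.

Fix a Fubini system of length $\lambda+1$. For $\beta\le\lambda$ put $U_\beta=U^{0,\beta}_\emptyset$, let $j_\beta:V\to M_\beta$ be the ultrapower by $U_\beta$, and let $s_\beta=[\mathrm{id}]_{U_\beta}$. Write $j$ and $M$ for $j_\lambda$ and $M_\lambda$.

\begin{Lemma}\label{lem:factor}
For each $\beta<\lambda$, the model $M$ is the ultrapower of $M_\beta$ by a $j_\beta(\kappa)$-complete ultrafilter of $M_\beta$. The ultrapower embedding $k_\beta:M_\beta\to M$ satisfies $k_\beta\circ j_\beta=j$ and $k_\beta(s_\beta)=s_\lambda\cap j(\beta)$.
\end{Lemma}

\begin{proof}
Let $Z=[t\mapsto U^{\beta,\lambda}_t]_{U_\beta}$. In $M_\beta$, this is a $j_\beta(\kappa)$-complete ultrafilter on $j_\beta(\Pk(\lambda))$. By (F3), $A\in U_\lambda$ if and only if $j_\beta(A)\in Z$. Hence $[g]_{U_\lambda}\mapsto[j_\beta(g)]_Z$ is an elementary embedding of $M$ into $\mathrm{Ult}(M_\beta,Z)$.

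This map is onto. Every element of $\mathrm{Ult}(M_\beta,Z)$ has the form $[[t\mapsto g_t]_{U_\beta}]_Z$, where each $g_t$ is a function on $\Pk(\lambda)$. By (F2), this element is the image of $[u\mapsto g_{u\cap\beta}(u)]_{U_\lambda}$. So the map is the identity. Applying it to constant functions gives $j=k_\beta\circ j_\beta$. Applying it to $u\mapsto u\cap\beta$, and using (F2) again, gives $s_\lambda\cap j(\beta)=k_\beta(s_\beta)$.
\end{proof}

\begin{Theorem}\label{thm:tight}
Suppose that $\lambda>\kappa$ is a cardinal and $|\Pk(\beta)|<\lambda$ for all $\beta<\lambda$. Then $j$ has critical point $\kappa$,
\[
t_j(\lambda)=\sup_{\beta<\lambda}j_\beta(\kappa)<j(\kappa),
\]
and $t_j(\lambda)\in j(C)$ for every club $C\subseteq\kappa$.
\end{Theorem}

\begin{proof}
Since $U_\lambda$ is $\kappa$-complete and fine, $j$ has critical point $\kappa$, $j''\lambda\subseteq s_\lambda$, and $t_j(\lambda)\le|s_\lambda|^M<j(\kappa)$. Put $\gamma=\sup_{\beta<\lambda}j_\beta(\kappa)$. By Lemma \ref{lem:factor}, $k_\beta$ is the identity below $j_\beta(\kappa)$.

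We first show $t_j(\lambda)\le\gamma$. The set $B=s_\lambda\cap\sup j''\lambda$ belongs to $M$ and covers $j''\lambda$. For $\beta<\lambda$ we have $\ot(s_\beta)<j_\beta(\kappa)$, so
\[
\ot(s_\lambda\cap j(\beta))=k_\beta(\ot(s_\beta))=\ot(s_\beta)<\gamma.
\]
Every proper initial segment of $B$ is contained in some $s_\lambda\cap j(\beta)$. Hence $\ot(B)\le\gamma$.

Next we show that $t_j(\lambda)>j_\beta(\kappa)$ for each $\beta<\lambda$. Let $\delta=(|\Pk(\beta)|+\kappa)^+$, so that $\kappa<\delta\le\lambda$. Since $\delta$ is regular and $U_\beta$ lives on a set of smaller size, $j_\beta''\delta$ is cofinal in $j_\beta(\delta)$. Suppose that $E\in M$ covers $j''\lambda$, and let
\[
E'=\{\xi<j_\beta(\delta):k_\beta(\xi)\in E\}.
\]
As $k_\beta$ is definable in $M_\beta$, we have $E'\in M_\beta$ and $|E'|^{M_\beta}\le|E|^{M_\beta}$. The set $E'$ contains $j_\beta''\delta$, and $j_\beta(\delta)$ is regular in $M_\beta$, so $|E'|^{M_\beta}=j_\beta(\delta)$. Since $M\subseteq M_\beta$,
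\[
|E|^M\ge|E|^{M_\beta}\ge j_\beta(\delta)>j_\beta(\kappa).
\]
This proves $t_j(\lambda)=\gamma$.

Finally, let $C\subseteq\kappa$ be club. Then $j(C)\cap j_\beta(\kappa)=j_\beta(C)$, which is unbounded in $j_\beta(\kappa)$. So $j(C)\cap\gamma$ is unbounded in $\gamma$. Since $\gamma<j(\kappa)$ and $j(C)$ is closed, $\gamma\in j(C)$.
\end{proof}

\begin{Corollary}\label{cor:tight}
Let $n\ge1$. If $\kappa\in C^{(n)}$ and there are Fubini systems of every length at $\kappa$, then $\kappa$ is tightly $C^{(n)}$-compact.
\end{Corollary}

\begin{proof}
The set $C=C^{(n)}\cap\kappa$ is club in $\kappa$, because it is closed and contains every $\alpha<\kappa$ with $V_\alpha\prec V_\kappa$. For any $j:V\to M$ we have $j(C)=(C^{(n)})^M\cap j(\kappa)$. Let $\lambda\in C^{(n)}$. If $\lambda>\kappa$, then $\lambda$ is a strong limit cardinal and Theorem \ref{thm:tight} applies. If $\lambda\le\kappa$, then any $j$ with critical point $\kappa$ satisfies $t_j(\lambda)=\lambda\in j(C)$.
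\end{proof}

\section{A preparation for Prikry-type forcings}
We now define the forcing $\mathbb P$ and prove its lifting property, Lemma \ref{lem:lift}. That lemma is all that later sections use.

\begin{Definition}
A \emph{$\kappa$-closed Prikry-type forcing} is a nonempty set $Q$ with two preorders ${\le^*}\subseteq{\le}$ such that $\le^*$ is $\kappa$-closed and the following holds. For every $p\in Q$ and every sentence $\sigma$ of the forcing language of $(Q,\le)$, some $q\le^*p$ decides $\sigma$.
\end{Definition}

Let $\kappa$ be supercompact. By Laver's theorem \cite{Laver} there is a function $\ell:\kappa\to V_\kappa$ with the following property. Whenever $\chi\ge\kappa$ is a cardinal and $x\in H(\chi^+)$, there is $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\chi$, $M^\chi\subseteq M$ and $j(\ell)(\kappa)=x$.

\begin{Definition}
We define $\mathbb P_\alpha$ for $\alpha\le\kappa$ by recursion. A stage $\beta<\kappa$ is \emph{active} if $\beta$ is inaccessible, $\ell''\beta\subseteq V_\beta$, and $\ell(\beta)$ is a pair whose first entry $\dot Q_\beta$ is a $\mathbb P_\beta$-name for a $\beta$-closed Prikry-type forcing.

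A condition in $\mathbb P_\alpha$ is a function $p$ such that:
\begin{enumerate}[(1)]
\item $\dom(p)$ is a set of active stages below $\alpha$, and $\dom(p)\cap\iota$ is bounded in $\iota$ for every inaccessible $\iota$;
\item each $p(\beta)$ is a $\mathbb P_\beta$-name for an element of $\dot Q_\beta$, of least rank among the names forced to be equal to it.
\end{enumerate}
We put $q\le p$ if $\dom(q)\supseteq\dom(p)$, $q\res\beta\Vdash q(\beta)\le p(\beta)$ for all $\beta\in\dom(p)$, and $q\res\beta\Vdash q(\beta)\le^*p(\beta)$ for all but finitely many $\beta\in\dom(p)$. These finitely many $\beta$ are called the \emph{exceptional} coordinates of $q\le p$. Let $\mathbb P=\mathbb P_\kappa$.
\end{Definition}

Write $p\setminus\beta$ for $p\res[\beta,\kappa)$. If $u\in\mathbb P_\beta$ and $u\le p\res\beta$, then $u\cup(p\setminus\beta)\le p$. Thus $\mathbb P_\beta$ is a complete suborder of $\mathbb P$. For active $\beta$, the forcing $\mathbb P_{\beta+1}$ is equivalent to $\mathbb P_\beta*\dot Q_\beta$. If $\nu$ is active or $\nu=\kappa$, then $\mathbb P_\beta\in V_\nu$ for $\beta<\nu$, and $\mathbb P_\nu\subseteq V_\nu$.

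The next lemma is the standard consequence of the Prikry property for such iterations. We include a proof for the reader's convenience.

\begin{Lemma}[Gitik \cite{Gitik86,GitikHB}]\label{lem:gitik}
Let $G\subseteq\mathbb P$ be generic, let $\gamma<\kappa$, and let $\eta$ be less than every active stage $\ge\gamma$. Then $V[G]$ and $V[G\cap\mathbb P_\gamma]$ have the same subsets of $\eta$.
\end{Lemma}

\begin{proof}
Call $q$ a \emph{$\gamma$-direct extension} of $p$ if $q\le p$ with no exceptional coordinate and $q\res\gamma=p\res\gamma$. Say that $q$ \emph{reduces} a sentence $\sigma$ if $u\cup(q\setminus\gamma)$ decides $\sigma$ for a set of $u\in\mathbb P_\gamma$ that is dense below $q\res\gamma$.

\begin{Claim}
Every $p\in\mathbb P$ has a $\gamma$-direct extension that reduces $\sigma$.
\end{Claim}

\begin{claimproof}
Let $\sigma^0=\sigma$ and $\sigma^1=\neg\sigma$. For $\gamma\le\beta\le\kappa$ and $i<2$, let $D^i_\beta$ be the set of all $r\res\beta$ such that $r\le p$ has no exceptional coordinate $\ge\beta$ and $r\Vdash\sigma^i$. We call such an $r$ a \emph{witness} for $r\res\beta$. The sets $D^i_\beta$ are open in $\mathbb P_\beta$. Put $D_\beta=D^0_\beta\cup D^1_\beta$.

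Witnesses can be mixed. Suppose that $u\le p\res\beta$ and that $\{u_a:a\in I\}\subseteq D_\beta$ is a maximal antichain below $u$, with witnesses $r_a$. Define $r$ by $r\res\beta=u$ and $\dom(r\setminus\beta)=\bigcup_a\dom(r_a\setminus\beta)$, choosing $r(\xi)$ so that $u_a\Vdash r(\xi)=r_a(\xi)$ whenever $\xi\in\dom(r_a\setminus\beta)$. The domain is legitimate: if $\nu$ is the least active stage $\ge\beta$, then it is obtained from a union of at most $|\mathbb P_\beta|\le\nu$ legitimate subsets of $[\nu,\kappa)$. By induction on coordinates, $u_a\cup(r\setminus\beta)\le r_a$, and $r\le p$ has no exceptional coordinate $\ge\beta$. The conditions $u_a\cup(r\setminus\beta)$ are predense below $r$.

This has two consequences. First, if $D^i_\beta$ is dense below $u\le p\res\beta$, then $u\in D^i_\beta$. Second, to prove the claim it suffices to show that $D_\gamma$ is dense below $p\res\gamma$.

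Suppose instead that $v_\gamma\le p\res\gamma$ has no extension in $D_\gamma$. We construct $v_\beta\le p\res\beta$ for $\gamma\le\beta\le\kappa$, each an initial segment of the later ones, so that $v_\beta$ has no extension in $D_\beta$. We also require that, on $[\gamma,\beta)$, the condition $v_\beta$ has the same domain as $p$ and no exceptional coordinate. This is a contradiction for $\beta=\kappa$, since $D_\kappa$ is dense below $p$.

If $\beta\notin\dom(p)$, let $v_{\beta+1}=v_\beta$. If some $w\le v_{\beta+1}$ were in $D_{\beta+1}$, its witness would show that $w\res\beta\in D_\beta$.

If $\beta\in\dom(p)$, let $\varphi^i$ be the statement that the generic filter on $\mathbb P_{\beta+1}$ meets $D^i_{\beta+1}$. Choose a $\mathbb P_\beta$-name $\dot x$ for a $\le^*$-extension of $p(\beta)$ that decides both $\varphi^0$ and $\varphi^1$, and let $v_{\beta+1}=v_\beta\cup\{(\beta,\dot x)\}$. Suppose that $w\le v_{\beta+1}$ is in $D^i_{\beta+1}$. Then $w\res\beta$ forces that $\dot x$ decides $\varphi^i$ positively. So $D^i_{\beta+1}$ is dense below $w'=w\res\beta\cup\{(\beta,\dot x)\}$, and hence $w'\in D^i_{\beta+1}$. As $\beta$ is not exceptional for $w'$, a witness for $w'$ shows that $w\res\beta\in D^i_\beta$. This contradicts the choice of $v_\beta$.

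At a limit $\beta>\gamma$, let $v_\beta$ be the union of the earlier conditions. Suppose that $w\le v_\beta$ is in $D_\beta$, with witness $r$. The finitely many exceptional coordinates of $r\le p$ lie below some $\xi\in[\gamma,\beta)$. Then $w\res\xi\in D_\xi$, which is again a contradiction.
\end{claimproof}

A decreasing sequence of $\gamma$-direct extensions of length at most $\eta$ has a lower bound which is a $\gamma$-direct extension of each term. To find it, take the union of the domains and use the $\xi$-closure of $\le^*$ at each active $\xi\ge\gamma$.

So, given a name $\dot X$ for a subset of $\eta$, densely many conditions $q$ reduce all the sentences $\zeta\in\dot X$ for $\zeta<\eta$. If such a $q$ is in $G$, then $\zeta\in\dot X_G$ if and only if $u\cup(q\setminus\gamma)\Vdash\zeta\in\dot X$ for some $u\le q\res\gamma$ in $G\cap\mathbb P_\gamma$.
\end{proof}

From now on, $G\subseteq\mathbb P$ is generic and $W=V[G]$.

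\begin{Lemma}\label{lem:lift}
Let $Q\in W$ be a $\kappa$-closed Prikry-type forcing, let $H\subseteq Q$ be generic over $W$, and let $\chi\ge\kappa$ be a cardinal of $W$. In some generic extension of $W[H]$ there is an elementary embedding $j:W\to N$ such that:
\begin{enumerate}[(1)]
\item $j$ has critical point $\kappa$, and $j(\kappa)>\chi$;
\item $N$ and $W[H]$ have the same sets of hereditary cardinality at most $\chi$;
\item $j\res X\in N$ for every $X\in H(\chi^+)^W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\dot Q$ be a name for $Q$ which every condition forces to be a $\kappa$-closed Prikry-type forcing. Increasing $\chi$, we may assume that $\chi\ge2^\rho$, where $\rho\ge\kappa$ bounds the size of the transitive closure of $\dot Q$.

In $V$, take $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\chi$, $M^\chi\subseteq M$ and $j(\ell)(\kappa)=(\dot Q,\chi)$. In $M$, the first $\kappa$ stages of $j(\mathbb P)$ give $\mathbb P$, stage $\kappa$ is active with iterand $\dot Q$, and all later active stages exceed $\chi$. Force over $W[H]$ to extend $G*H$ to a $V$-generic filter $G^*\subseteq j(\mathbb P)$. Since $\mathbb P\subseteq V_\kappa$, we have $j''G=G\subseteq G^*$. So $j$ lifts to $j:W\to N=M[G^*]$, and (1) holds.

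By Lemma \ref{lem:gitik} in $M$, the models $N$ and $M[G][H]$ have the same subsets of $\chi$. So do $M[G][H]$ and $W[H]$, because $M$ contains all nice $\mathbb P*\dot Q$-names for subsets of $\chi$. This gives (2).

For (3), assume $X\ne\emptyset$ and let $f\in W$ map $\chi$ onto $X$. Then $f\in N$ by (2), $j\res\chi\in M$, and $j(f(\xi))=j(f)(j(\xi))$ for all $\xi<\chi$.
\end{proof}

\begin{Corollary}\label{cor:least}
In $W$, $\kappa$ is supercompact and no smaller cardinal is strongly compact.
\end{Corollary}

\begin{proof}
Given $\theta\ge\kappa$, apply Lemma \ref{lem:lift} with $Q$ trivial and $\chi$ large. By (3), the normal fine measure $\{A\in\mathcal P(\Pk(\theta))^W:j''\theta\in j(A)\}$ belongs to $N$. By (2), it belongs to $W$. So $\kappa$ is supercompact in $W$.

Now apply the lemma with $\chi=\kappa^+$ and with $Q$ the Prikry forcing of a normal measure on $\kappa$. Let $E=\{\xi<\kappa^+:\cf^W(\xi)=\kappa\}$. In $W[H]$, this set consists of ordinals of countable cofinality, and it is stationary by the $\kappa^+$-chain condition. It does not reflect, since every limit ordinal below $\kappa^+$ has a club in $W$ of order type at most $\kappa$. By (2), the same is true in $N$.

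By elementarity, in $W$ there are unboundedly many regular cardinals below $\kappa$ with a non-reflecting stationary set of points of countable cofinality. No such cardinal lies above a strongly compact cardinal.
\end{proof}

\section{Proof for $n=2$}
We build Fubini systems in $W$ one level at a time. At a limit level, the part already built defines a Prikry-type forcing, and Lemma \ref{lem:lift} turns this forcing into the next measures.

Work in $W$, and fix a Fubini system at $\kappa$ whose length $\theta$ is a limit ordinal. A \emph{node} is a pair $a=(\alpha,s)$ with $\alpha<\theta$ and $s\in\Pk(\alpha)$. Its \emph{height} is $\hgt(a)=\alpha$. Put $(\alpha,s)\sqsubseteq(\beta,t)$ if $\alpha\le\beta$ and $t\cap\alpha=s$. This is a tree order. For a set $B$ of nodes and $\beta\in[\alpha,\theta)$, we write $B\in U^\beta_a$ to mean that $\{t:(\beta,t)\in B\}\in U^{\alpha,\beta}_s$. By (F2), $\{b:b\sqsupseteq a\}\in U^\beta_a$.

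\begin{Definition}
A condition in $Q$ is a set $T$ of nodes which has a $\sqsubseteq$-least element, called its \emph{stem}, and which satisfies $T\in U^\beta_b$ for all $b\in T$ and all $\beta\in[\hgt(b),\theta)$. Put $T'\le T$ if $T'\subseteq T$. Put $T'\le^*T$ if moreover the two stems are equal.
\end{Definition}

We do not require $T$ to contain the nodes that lie between two of its elements. For each node $a$, the set $\{b:b\sqsupseteq a\}$ is a condition. If $T$ is a condition and $b\in T$, then $T_b=\{c\in T:c\sqsupseteq b\}$ is a condition with stem $b$. By (F1), the intersection of fewer than $\kappa$ conditions with stem $a$ is a condition with stem $a$. Write $a\Vdash^*\sigma$ if some condition with stem $a$ forces $\sigma$.

\begin{Lemma}\label{lem:prikry}
Let $a$ be a node and let $\sigma$ be a sentence of the forcing language.
\begin{enumerate}[(1)]
\item For each $\beta\in[\hgt(a),\theta)$, we have $a\Vdash^*\sigma$ if and only if $\{b:b\Vdash^*\sigma\}\in U^\beta_a$.
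\item Exactly one of $a\Vdash^*\sigma$ and $a\Vdash^*\neg\sigma$ holds.
\end{enumerate}
Consequently $Q$ is a $\kappa$-closed Prikry-type forcing.
\end{Lemma}

\begin{proof}
(1) If $T$ has stem $a$ and forces $\sigma$, then $T\in U^\beta_a$, and $T_b\Vdash\sigma$ for all $b\in T$.

For the converse, let $B$ be the set of nodes $b\sqsupseteq a$ of height $\beta$ with $b\Vdash^*\sigma$, and assume $B\in U^\beta_a$. For $b\in B$, choose $T^b$ with stem $b$ that forces $\sigma$. Define
\[
T=\{c\sqsupseteq a:\hgt(c)<\beta,\ B\in U^\beta_c\}\ \cup\ \bigcup_{b\in B}T^b.
\]
The least element of $T$ is $a$. To see that $T$ is a condition, we need only check that $T\in U^\gamma_c$ when $c$ is in the first set and $\hgt(c)\le\gamma<\theta$. If $\gamma<\beta$, then (F3) shows that $U^\gamma_c$-almost every $d$ satisfies $B\in U^\beta_d$, and so belongs to $T$. If $\gamma\ge\beta$, then $T\in U^\gamma_b$ for all $b\in B$, and (F3) again gives $T\in U^\gamma_c$.

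Any $T'\le T$ contains a node $d$ of height $\beta$. Then $d\in B$ and $T'_d\subseteq T^d$, so $T'_d\Vdash\sigma$. Hence $T\Vdash\sigma$.

(2) At most one alternative holds, since conditions with the same stem are compatible. Let $Z$ be the set of nodes for which neither holds. By (1), if $b\in Z$ then $Z\in U^\beta_b$ for every $\beta\in[\hgt(b),\theta)$. So if $a\in Z$, then $\{b\in Z:b\sqsupseteq a\}$ is a condition. Some extension of it decides $\sigma$. The stem of that extension is in $Z$, a contradiction.

Finally, if $T$ has stem $a$, then its intersection with a condition given by (2) is a $\le^*$-extension of $T$ that decides $\sigma$.
\end{proof}

\begin{Theorem}\label{thm:fubini}
In $W$ there are Fubini systems of every length at $\kappa$.
\end{Theorem}

\begin{proof}
The union of an increasing chain of Fubini systems is a Fubini system. So it suffices to extend a given system of length $\theta$ to one of length $\theta+1$. Let $U^{\theta,\theta}_s$ be principal at $s$. This takes care of the instances of (F3) with $\beta=\theta$. It remains to define $U^{\alpha,\theta}_s$ for $\alpha<\theta$.

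If $\theta=\zeta+1$, let $U^{\alpha,\theta}_s$ be the image of $U^{\alpha,\zeta}_s$ under the map $t\mapsto t\cup\{\zeta\}$. Properties (F1)--(F3) are inherited.

Suppose that $\theta$ is a limit ordinal, and let $Q$ be the forcing above. If $H\subseteq Q$ is generic over $W$, then the stems of the conditions in $H$ form a chain with heights unbounded in $\theta$. So there is a unique $x\subseteq\theta$ such that $x\cap\alpha=s$ for each such stem $(\alpha,s)$. Let $\dot x$ name this set. For every node $a=(\alpha,s)$ we have
\begin{equation}\label{eq:x}
a\Vdash^*\dot x\cap\alpha=s,\qquad\text{and}\qquad a\Vdash^*\xi\in\dot x\quad\text{for each }\xi\in[\alpha,\theta).
\end{equation}
The second assertion follows from (F2) and Lemma \ref{lem:prikry}(1) with $\beta=\xi+1$.

\begin{Claim}
In $W[H]$ there is an ultrafilter $D$ on the algebra $\mathcal P(\Pk(\theta))^W$ such that:
\begin{enumerate}[(a)]
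\item $D$ is closed under intersections of sequences of length less than $\kappa$ that belong to $W$;
\item $\{t:\xi\in t\}\in D$ for every $\xi\in x$;
\item $\{t:t\cap\alpha=x\cap\alpha\}\in D$ for every $\alpha<\theta$.
\end{enumerate}
\end{Claim}

\begin{claimproof}
Let $X=\mathcal P(\Pk(\theta))^W$. Take $j:W\to N$ from Lemma \ref{lem:lift}, with $\chi$ so large that $X\in H(\chi^+)^W$. Then $x$ and $j\res\theta$ belong to $N$, so $z=j''x\in N$. Since $|z|^N\le\chi<j(\kappa)$, we have $z\in j(\Pk(\theta))$. Let
\[
D=\{A\in X:z\in j(A)\}.
\]
Then $D\in N$ by Lemma \ref{lem:lift}(3), and so $D\in W[H]$ by Lemma \ref{lem:lift}(2). Clause (a) holds because $j$ has critical point $\kappa$, and (b) is immediate. For (c), the set $s=x\cap\alpha$ belongs to $W$ and has size less than $\kappa$ there. So $z\cap j(\alpha)=j''s=j(s)$.
\end{claimproof}

As $H$ was arbitrary, there is a $Q$-name $\dot D\in W$ which every condition forces to be as in the claim. In $W$, define
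\[
U^{\alpha,\theta}_s=\{A\subseteq\Pk(\theta):(\alpha,s)\Vdash^*\check A\in\dot D\}.
\]
By Lemma \ref{lem:prikry}(2), this is an ultrafilter. It is $\kappa$-complete by (a), because fewer than $\kappa$ conditions with a common stem can be intersected. This is (F1). Property (F2) follows from (b), (c) and \eqref{eq:x}. Property (F3), for $\alpha\le\beta<\gamma=\theta$, is exactly Lemma \ref{lem:prikry}(1) for the sentence $\check A\in\dot D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clause (1) is Corollary \ref{cor:least}. Work in $W$. By Solovay's theorem \cite{Solovay}, $\delta^{<\kappa}=\delta$ for every regular $\delta\ge\kappa$. Hence, for cardinals $\delta\ge\kappa$, we have $\delta^{<\kappa}\le\delta^+$, and $\delta^{<\kappa}=\delta$ if $\cf(\delta)\ge\kappa$. So every $\lambda$ as in (2) satisfies $|\Pk(\beta)|<\lambda$ for all $\beta<\lambda$. Clause (2) now follows from Theorems \ref{thm:fubini} and \ref{thm:tight}.

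Since $\kappa$ is supercompact in $W$, it is $\Sigma_2$-correct there. Clause (3) follows from Theorem \ref{thm:fubini} and Corollary \ref{cor:tight}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strength}]
For (1), let $\kappa$ be supercompact. Cut the universe at the least inaccessible cardinal above $\kappa$, if there is one, and then force with $\mathbb P$.

For (2), there is an inaccessible cardinal $\iota$ above any extendible cardinal, and $V_\iota$ is then a model with a supercompact cardinal. So an extendible cardinal implies $\mathrm{Con}(T)$ by (1). By Theorem \ref{thm:BG}, the theory $T+\mathsf{UA}$ proves that there is an extendible cardinal.
\end{proof}

\section{Proof for $n=1$}
In this section we force over $W$ to destroy the tight $C^{(1)}$-compactness of $\kappa$ while keeping its strong compactness. We add a stationary set which fails to reflect at the cofinalities where a tight embedding would make it reflect.

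In $W$, fix $\lambda\in C^{(1)}$ with $\lambda>\kappa$ and $\cf(\lambda)=\omega$, and put $\mu=\lambda^+$. Let $F$ be the set of regular cardinals $\nu$ such that $\gamma\le\nu\le\gamma^{\aleph_0}$ for some $\gamma\in C^{(1)}\cap\kappa$. All members of $F$ are uncountable and less than $\kappa$.

\begin{Definition}
A condition in $\mathbb S$ is a function $p:\xi+1\to2$, for some $\xi<\mu$, such that $p^{-1}\{1\}$ consists of ordinals of countable cofinality and $p^{-1}\{1\}\cap\eta$ is nonstationary in $\eta$ whenever $\eta\le\xi$ and $\cf(\eta)\in F$. The order is end-extension.

A condition in $\mathbb S^*$ is a pair $(p,c)$, where $p\in\mathbb S$ and $c\subseteq p^{-1}\{0\}$ is a closed set containing $\max\dom(p)$. Put $(q,d)\le(p,c)$ if $q\supseteq p$. Put $(q,d)\le^*(p,c)$ if moreover $d\cap\dom(p)=c$.
\end{Definition}

\begin{Lemma}\label{lem:S}
The forcings $\mathbb S$ and $(\mathbb S^*,\le)$ are equivalent. The order $\le^*$ is $\mu$-closed, and every condition in $\mathbb S^*$ has a $\le^*$-extension below any given $\le$-extension. Hence $\mathbb S$ adds no sequences of ordinals of length less than $\mu$. The set $S\subseteq\mu$ added by $\mathbb S$ is stationary, and it reflects at no $\eta<\mu$ with $\cf(\eta)\in F$.
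\end{Lemma}

\begin{proof}
Given $(p,c)$ and $q\le p$, let $q'$ be $q$ followed by a single $0$. Then $(q',c\cup\{\max\dom(q')\})$ is a $\le^*$-extension of $(p,c)$. Also, the first coordinates of conditions in $\mathbb S^*$ are dense in $\mathbb S$, which gives the equivalence.

For a $\le^*$-decreasing sequence of length less than $\mu$ that is not eventually constant, take unions in both coordinates. Let $\xi$ be the domain of the resulting function. Give $\xi$ the value $0$ and add it to the closed set. The closed set witnesses nonstationarity at $\xi$, so this is a lower bound.

Let $\dot C$ name a club in $\mu$. Below any condition, build a decreasing sequence $\langle p_m:m<\omega\rangle$ such that $p_{m+1}$ forces $\dot C$ to meet $\dom(p_{m+1})\setminus\dom(p_m)$. Give the supremum of the domains the value $1$. The result is a condition, since $\omega\notin F$, and it forces that $S$ meets $\dot C$. The failure of reflection is built into the conditions.
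\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:usuba}]
Let $W[S]$ be an $\mathbb S$-generic extension of $W$. By Lemma \ref{lem:S}, $W[S]$ and $W$ have the same sets of rank at most $\lambda$. In particular $\kappa$ is inaccessible in $W[S]$, and $\lambda$, $\mu$ and $F$ keep their defining properties.

\begin{Claim}
In $W[S]$, $\kappa$ is not tightly $\lambda$-$C^{(1)}$-compact.
\end{Claim}

\begin{claimproof}
Work in $W[S]$. Suppose that $i:W[S]\to M$ has critical point $\kappa$ and that $\gamma=t_i(\lambda)\in(C^{(1)})^M\cap i(\kappa)$. Let $\eta=\sup i''\mu$ and $\nu=\cf^M(\eta)$.

Choose $B\subseteq i(\lambda)$ in $M$ that covers $i''\lambda$ and has size $\gamma$ in $M$. By K\"onig's theorem there is a surjection $e:[\lambda]^{\aleph_0}\to\mu$. For $a\in[\lambda]^{\aleph_0}$ we have $i(a)=i''a\subseteq B$. So the image of $([B]^{\aleph_0})^M$ under $i(e)$ covers $i''\mu$. Hence
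\[
\nu\le(\gamma^{\aleph_0})^M<i(\kappa).
\]
Since $i(\mu)$ is regular in $M$, it follows that $\eta<i(\mu)$.

Let $c\in M$ be club in $\eta$. As $i$ is continuous at ordinals of countable cofinality, the set $Y=\{\xi<\mu:i(\xi)\in c\}$ is unbounded in $\mu$ and closed under suprema of countable sets. So $Y$ meets $S$. This shows that $i(S)\cap\eta$ is stationary in $\eta$, in the sense of $M$.

Next we use an argument of Ketonen \cite{Ketonen}. Take $c$ of order type $\nu$, and let $\pi:Y\to\lambda$ be onto. The image of $c\cap i(Y)$ under $i(\pi)$ belongs to $M$ and covers $i''\lambda$. So $\gamma\le\nu$.

We have shown that $\nu\in i(F)$ and that $i(S)$ reflects at $\eta$. By elementarity, this contradicts Lemma \ref{lem:S}.
\end{claimproof}

Let $\mathbb A=\mathsf{Add}(\kappa,\mu)$. This forcing is the same in $W$ and in $W[S]$, and in both models it is $\kappa$-closed and $\kappa^+$-c.c.

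\begin{Claim}\label{cl:generic}
Let $\theta\ge\mu$, and let $g\subseteq\mathbb A$ be generic over $W[S]$. In $W[S][g]$ there is a fine ultrafilter on the algebra $\mathcal P(\Pk(\theta))^{W[S]}$ which is closed under intersections of sequences of length less than $\kappa$ that belong to $W[S]$.
\end{Claim}

\begin{claimproof}
In $W$, let $Q=\mathbb S^*\times\mathbb A$, where $\le^*$ is the product of $\le^*$ on $\mathbb S^*$ and $\le$ on $\mathbb A$. By Lemma \ref{lem:S}, $Q$ is a $\kappa$-closed Prikry-type forcing. The pair $(S,g)$ determines a generic filter $H\subseteq Q$ with $W[H]=W[S][g]$.

The set $\Pk(\theta)$ is the same in $W$ and $W[S]$. Let $X\in W$ be the set of nice $\mathbb S$-names for its subsets. Take $j:W\to N$ from Lemma \ref{lem:lift}, with $\chi$ so large that $X,Q\in H(\chi^+)^W$. Let $K\subseteq\mathbb S$ be the generic filter of $S$, and let $\eta=\sup j''\mu$. Both $K$ and $j\res\mathbb S$ belong to $N$, and therefore so does
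\[
p^*=\bigcup j''K\cup\{(\eta,0)\}.
\]

We check that $p^*\in j(\mathbb S)$. By Lemma \ref{lem:lift}(2), the following hold in $N$ because they hold in $W[S][g]$: $\mu$ is regular, $2^\kappa\ge\mu$, and $\kappa^{\aleph_0}=\kappa$. Thus in $N$ every $\beth$-fixed point $\gamma\le\mu$ is at most $\kappa$, and so satisfies $\gamma^{\aleph_0}<\mu$. Hence $\mu\notin j(F)$. Since $j\res\mu\in N$, we have $\cf^N(\eta)=\mu$, and in particular $\eta<j(\mu)$. So the definition of $j(\mathbb S)$ imposes no nonstationarity requirement at $\eta$. The requirements below $\eta$ are met because each $j(p)$, for $p\in K$, is a condition.

Force further to obtain a generic filter $K^*\subseteq j(\mathbb S)$ containing $p^*$. Then $j$ lifts to $j^*:W[S]\to N[K^*]$. The set
\[
\{\tau\in X:j''\theta\in j(\tau)_{K^*}\}
\]
belongs to $N[K^*]$. It belongs to $N$, because $j(\mathbb S)$ adds no sequences of length $\chi<j(\mu)$ over $N$. So it belongs to $W[S][g]$ by Lemma \ref{lem:lift}(2). Evaluating these names by $K$, we see that $W[S][g]$ contains
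\[
\{A\in\mathcal P(\Pk(\theta))^{W[S]}:j''\theta\in j^*(A)\}.
\]
This ultrafilter is as required.
\end{claimproof}

\begin{Claim}
In $W[S]$, $\kappa$ is strongly compact.
\end{Claim}

\begin{claimproof}
Let $\mathbb B$ be the algebra of regular open subsets of $\mathbb A$. Each of its elements is determined by an antichain, which has size at most $\kappa$. Since $\mathbb S$ adds no $\kappa$-sequences, $\mathbb B$ is the same in $W$ and $W[S]$.

In $W$, fix a $\kappa$-complete fine ultrafilter $\mathcal U$ on $\Pk(\mathbb B)$. For $y\in\Pk(\mathbb B)$, use the $\kappa$-closure of $\mathbb A$ to choose $q_y\in\mathbb A$ which lies in $b$ or in $\neg b$ for each $b\in y$. Infima in $\mathbb B$ are intersections, so
\[
\mathcal F=\{b\in\mathbb B:\{y:q_y\in b\}\in\mathcal U\}
\]
is a $\kappa$-complete ultrafilter on $\mathbb B$. It remains one in $W[S]$, as there are no new sequences of length less than $\kappa$.

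Now let $\theta\ge\mu$. In $W[S]$, let $\dot D$ be an $\mathbb A$-name for an ultrafilter as in Claim \ref{cl:generic}. The map $A\mapsto\|\check A\in\dot D\|$ is a Boolean homomorphism from $\mathcal P(\Pk(\theta))$ to $\mathbb B$. It preserves infima of fewer than $\kappa$ elements, and it sends each set $\{t:\xi\in t\}$, for $\xi<\theta$, to $1$. The preimage of $\mathcal F$ is therefore a $\kappa$-complete fine ultrafilter on $\Pk(\theta)$.
\end{claimproof}

It remains to show that $\kappa$ is $\Sigma_2$-correct in $W[S]$. Every $\Sigma_2$ formula is provably equivalent to one of the form $\exists\xi\,(V_\xi\models\psi(a))$. Suppose that $a\in W_\kappa=W[S]_\kappa$ and $W[S]_\xi\models\psi(a)$. Apply Lemma \ref{lem:lift} with $Q=\mathbb S^*$ and $\chi\ge|W[S]_\xi|$. Then $N_\xi=W[S]_\xi$, $\xi<j(\kappa)$ and $j(a)=a$. By elementarity, $W_\zeta\models\psi(a)$ for some $\zeta<\kappa$. So the formula holds in $W[S]_\kappa$. The other direction is immediate.
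\end{proof}

\section{What remains for $n\ge3$?}
We have not determined the consistency strength of tight $C^{(n)}$-compactness for $n\ge3$, and we close by pointing out where our argument stops.

A tightly $C^{(n)}$-compact cardinal $\kappa$ belongs to $C^{(n)}$. Indeed, a tight embedding puts an element of $(C^{(n)})^M$ in the interval $[\kappa,j(\kappa))$, so by elementarity $C^{(n)}\cap\kappa$ is unbounded in $\kappa$. Together with Corollary \ref{cor:tight}, this shows that a cardinal with Fubini systems of every length is tightly $C^{(n)}$-compact exactly when it is $\Sigma_n$-correct. However, a $\Sigma_3$-correct strongly compact cardinal is a limit of strongly compact cardinals, and $\mathbb P$ destroys all strongly compact cardinals below $\kappa$. This leaves the following questions.

\begin{Question}
Can a cardinal with Fubini systems of every length lie above a strongly compact cardinal?
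\end{Question}

\begin{Question}
Is a tightly $C^{(3)}$-compact cardinal consistent relative to a hypothesis weaker than an extendible cardinal?
\end{Question}

\end{document}
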